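\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Exact cancellation of dipole-dipole frequency shifts in an optical lattice clock}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Atoms in an optical lattice clock exchange resonant photons. The resulting frequency shift has so far been controlled by tuning the geometry, pulse area or transition, within approximate treatments of the many-body dynamics. We show that the shift can be removed exactly. Each atom starts at random in one of the two clock states, an incoherent pump balances single-atom decay, and the signal is the correlation between the initial and final state of each atom. A time-reversal symmetry of the full master equation then makes the error signal an odd function of detuning for every geometry, filling, atom number, pulse area and interrogation time. We also prove nonperturbative bounds on the contrast, on the noise, and on the shift caused by a mismatched pump.
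\end{abstract}

\maketitle

\section{Introduction}

Three-dimensional optical lattice clocks hold each atom on its own site, which suppresses both motional and collisional errors~\cite{campbell17}. The atoms still interact through the light that they emit on the clock transition. This interaction falls off only as $1/r$, so it becomes more important as samples grow and as interrogation times approach the excited-state lifetime $1/\Gamma$.

Chang, Ye, and Lukin~\cite{chang04} calculated the resulting Ramsey shift for interrogation times $T\ll1/\Gamma$. They found one term proportional to the pulse-area error and another proportional to $\Gamma T$. Both are enhanced near Bragg resonances of the lattice. They showed numerically that the first term vanishes in particular geometries, up to a scatter caused by random filling. Later work optimized geometries in mean-field theory~\cite{kramer16}, treated Rabi spectroscopy to first order in the interaction~\cite{liu19}, and suppressed the shift by choosing weak transitions of multilevel atoms~\cite{cidrim21}. Hutson \textit{et al.}~\cite{hutson24} observed the shift in $^{87}$Sr and evaluated it as $-1.5(7)\times10^{-19}$ for $\pi/2$ pulses at $\Gamma T\ll1$. They also found numerically that it grows with atom number as $N^{1/3}$ near a Bragg resonance. A time-dependent shift has been measured in a chain of atoms~\cite{hofer24}. These approaches reduce the shift or cancel its leading term. To our knowledge, none removes it exactly.

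Here we give a form of spectroscopy in which the dipole-dipole shift is zero to all orders in the interaction and in $\Gamma T$, for any arrangement of the atoms. Nothing about the couplings needs to be known. Two resources are required beyond those of Ref.~\cite{chang04}: the state of each atom must be known before and after the interrogation, and the atoms must be pumped incoherently at the single-atom rate $\Gamma$. All $N$ atoms contribute to the signal. We prove that the fringe contrast survives, and that with enough random phase flips the noise has the independent-atom scaling.

Several earlier ideas enter the argument. Van Vleck showed that dipolar magnetic resonance lines are symmetric at high temperature~\cite{vanvleck48}. Microreversibility of master equations goes back to Agarwal~\cite{agarwal73}, and random product states have been used to measure infinite-temperature correlations~\cite{joshi22}. Ostermann, Ritsch, and Genes proposed site-dependent phases to protect a Ramsey signal from superradiance~\cite{ostermann13}. Closest in aim, Chen \textit{et al.}~\cite{chen25} obtain antisymmetric Ramsey spectra of interacting particles by matching a symmetry of the input state to one of the Hamiltonian. The difficulty in our problem is cooperative emission, which is irreversible and is not invariant under exchange of the two levels. The new observation is that all the two-atom terms, including cooperative emission, are nevertheless invariant under a suitable time reversal. Only a one-atom term breaks this symmetry, and a pump can cancel it.

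Section~\ref{sec:eom} sets out the master equation, and Sec.~\ref{sec:ramsey} describes the protocol and proves the cancellation. Section~\ref{sec:general} extends it to imperfect samples and to atoms with nuclear spin. The bounds on contrast, noise and pump mismatch are given in Sec.~\ref{sec:analysis} and illustrated in Sec.~\ref{sec:example}. Their proofs are in the Appendices.

\section{Equations of motion}\label{sec:eom}

We use the Born-Markov master equation~\cite{lehmberg70} of Ref.~\cite{chang04} for $N$ two-level atoms at fixed positions $\mathbf r_a$, and add an independent pump of rate $W$ on each atom. In the frame of the laser, with $\hbar=1$,
\begin{equation}\label{eq:master}
\frac{\partial\rho}{\partial t}=\cL\rho=-i[H,\rho]+\sum_a\cD_a\rho+\sum_{a<b}\cV_{ab}\rho ,
\end{equation}
where
\begin{align}
H&=-\frac{\delta}{2}\sum_a\sigma_a^z+\sum_a\left[\Omega_a(t)\sigma_a^++\Omega_a^*(t)\sigma_a^-\right],\\
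\cD_a\rho&=\Gamma\sigma_a^-\rho\sigma_a^++W\sigma_a^+\rho\sigma_a^--\frac{\Gamma_1}{2}\rho-\frac{\eta}{4}\{\sigma_a^z,\rho\}-\frac{\gamma}{4}\left(\rho-\sigma_a^z\rho\sigma_a^z\right),\label{eq:D}\\
\cV_{ab}\rho&=-\frac{i\Gamma}{2}g_{ab}[h_{ab},\rho]-\frac{\Gamma}{2}f_{ab}\{h_{ab},\rho\}+\Gamma f_{ab}\left(\sigma_a^-\rho\sigma_b^++\sigma_b^-\rho\sigma_a^+\right).\label{eq:V}
\end{align}
Here $\delta=\omega_L-\omega_0$ is the detuning from the bare transition, $\gamma$ is a dephasing rate, and $h_{ab}=\sigma_a^+\sigma_b^-+\sigma_b^+\sigma_a^-$. We write
\begin{equation}
\Gamma_1=\Gamma+W,\qquad \Gamma_2=\tfrac12(\Gamma+W+\gamma),\qquad \eta=\Gamma-W .
\end{equation}
The third and fourth terms of Eq.~(\ref{eq:D}) are the usual anticommutator $-\frac12\{\Gamma\sigma_a^+\sigma_a^-+W\sigma_a^-\sigma_a^+,\rho\}$. In free space the couplings are
\begin{equation}\label{eq:G}
G_{ab}\equiv f_{ab}+ig_{ab}=-\frac{3i}{2}e^{iv}\left[\frac{\sin^2\theta}{v}+(3\cos^2\theta-1)\left(\frac1{v^3}-\frac{i}{v^2}\right)\right],
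\end{equation}
with $v=kr_{ab}$ and $\theta$ the angle between $\mathbf r_{ab}$ and the dipole axis. The cancellation will not depend on this form.

The pump can be optical, as in proposals for superradiant lasers~\cite{meiser09}. One can instead reset each atom to $|e\rangle$ at independent Poisson times of rate $W$. Averaging over the resets gives Eq.~(\ref{eq:D}) with $\gamma$ replaced by $\gamma+W$.

Observables evolve under the adjoint generator, defined by $\Tr[O\cL\rho]=\Tr[(\cL^\dagger O)\rho]$. From Eqs.~(\ref{eq:D}) and (\ref{eq:V}), $\cD_a^\dagger\openone=\cV_{ab}^\dagger\openone=0$ and
\begin{subequations}\label{eq:rules}
\begin{align}
\cD_a^\dagger\sigma_a^+&=-\Gamma_2\sigma_a^+,\qquad \cD_a^\dagger\sigma_a^z=-\Gamma_1\sigma_a^z-\eta,\\
\cV_{ab}^\dagger\sigma_a^+&=\tfrac{\Gamma}{2}G_{ab}^*\sigma_a^z\sigma_b^+,\\
\cV_{ab}^\dagger\sigma_a^z&=-\Gamma\left(G_{ab}\sigma_a^+\sigma_b^-+G_{ab}^*\sigma_a^-\sigma_b^+\right),\\
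\cV_{ab}^\dagger(\sigma_a^z\sigma_b^+)&=-\tfrac{\Gamma}{2}G_{ab}\sigma_a^+-\Gamma f_{ab}\sigma_a^+\sigma_b^z .
\end{align}
\end{subequations}
We denote by $\cL_0$ the generator with $H=0$.

\section{Ramsey spectroscopy with random initial states}\label{sec:ramsey}

\subsection{Basic principles}

At the start of a run, each atom is placed in $|e\rangle$ ($s_a=1$) or $|g\rangle$ ($s_a=-1$), independently and with equal probability. The pattern $s$ is recorded. The system then evolves under Eq.~(\ref{eq:master}) for a time $T$, with the drive
\begin{equation}\label{eq:drive}
\Omega_a(t;\phi)=\begin{cases}\phantom{-}\Omega_a^0(t)\,e^{i\phi/2},&t<T/2,\\ -\Omega_a^0(t)\,e^{-i\phi/2},&t>T/2,\end{cases}
\qquad \Omega_a^0(T-t)=\Omega_a^0(t).
\end{equation}
The envelope $\Omega_a^0$ is complex and contains the laser phase $e^{i\mathbf k\cdot\mathbf r_a}$. Apart from its symmetry in time, it is arbitrary and may differ from atom to atom. It includes two Ramsey pulses of any area and duration, with a phase step $\phi$.

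At time $T$ each $\sigma_a^z$ is measured, with result $s_a'$. The signal and the error signal are
\begin{equation}
X=\sum_aY_a,\qquad Y_a=s_as_a',\qquad
\cE(\delta)=\avg{X}_{\delta,-\pi/2}-\avg{X}_{\delta,\pi/2},
\end{equation}
where the subscripts give $\delta$ and $\phi$. The clock locks to the central zero $\delta_p$ of $\cE$. Conventional Ramsey spectroscopy is the case $W=0$ with every $s_a=-1$.

For instantaneous $\pi/2$ pulses the signal is an ordinary fringe. The first pulse prepares $\bigotimes_a(1+s_aA_a)/2$, and the second pulse followed by detection measures the operators $B_a$, where
\begin{equation}\label{eq:AB}
A_a=e^{i\vartheta_a}\sigma_a^++\mathrm{h.c.},\qquad B_a=e^{i(\vartheta_a-\phi)}\sigma_a^++\mathrm{h.c.},
\end{equation}
and $\vartheta_a$ is set by the laser phase. Multiplying the prepared state by $s_a$ and averaging over $s$ leaves $2^{-N}A_a$. Since $\cL_0$ commutes with global rotations about $z$,
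\begin{equation}\label{eq:fringe}
\avg{Y_a}=\mathrm{Re}\left[C_ae^{-i(\delta T+\phi)}\right],\qquad
C_a=2^{1-N}\Tr\left[\sigma_a^-e^{T\cL_0^\dagger}\sigma_a^+\right].
\end{equation}
With $C=N^{-1}\sum_aC_a$, we have $\cE=2N|C|\sin(\delta T-\arg C)$. The contrast is $|C|$ and the shift is $\delta_p=\arg C/T$. Independent atoms give $C=e^{-\Gamma_2T}$.

\subsection{Effect of interactions}

We now return to the general drive (\ref{eq:drive}) and keep the interactions at all times, including during the pulses. Define a linear map on operators by
\begin{equation}
\Theta(O)=\Sigma\,O^{\mathsf T}\,\Sigma,\qquad \Sigma=\bigotimes_a\sigma_a^y ,
\end{equation}
where $\mathsf T$ is the transpose in the $\sigma^z$ basis. This map preserves the trace, reverses products, and reverses every spin:
\begin{equation}
\Theta(OO')=\Theta(O')\Theta(O),\qquad \Theta(\sigma_a^z)=-\sigma_a^z,\qquad \Theta(\sigma_a^\pm)=-\sigma_a^\pm .
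\end{equation}
For a superoperator $\mathcal A\rho=\sum_jL_j\rho R_j$, let $\bar{\mathcal A}\rho=\sum_j\Theta(L_j)\,\rho\,\Theta(R_j)$. Applying $\Theta$ inside a trace gives
\begin{equation}\label{eq:dual}
\Tr[O\,\mathcal A\rho]=\Tr\left[\Theta(\rho)\,\bar{\mathcal A}\,\Theta(O)\right]
\end{equation}
for all $O$ and $\rho$. Hence $\bar{\mathcal A}$ does not depend on how $\mathcal A$ is written, and $\overline{\mathcal A\mathcal A'}=\bar{\mathcal A}'\bar{\mathcal A}$.

Every term of $\cV_{ab}$ contains one spin operator of atom $a$ and one of atom $b$. The two minus signs cancel, and the two operators commute, so
\begin{equation}\label{eq:Vbar}
\bar\cV_{ab}=\cV_{ab}.
\end{equation}
In $\cD_a$, the terms with one spin operator on each side of $\rho$ are also unchanged. Only the anticommutator with $\sigma_a^z$ changes sign:
\begin{equation}\label{eq:Dbar}
\bar\cD_a\rho=\cD_a\rho+\frac{\eta}{2}\{\sigma_a^z,\rho\}.
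\end{equation}
Finally, $\Theta(H)=-H$, and Eq.~(\ref{eq:drive}) gives $-\Omega_a(T-t;\phi)=\Omega_a(t;-\phi)$. For $W=\Gamma$ we therefore have
\begin{equation}
\bar\cL(T-t;\delta,\phi)=\cL(t;-\delta,-\phi).
\end{equation}

The propagator $\Phi_{\delta,\phi}$ from $0$ to $T$ is a time-ordered product of infinitesimal steps. The bar reverses their order, so $\bar\Phi_{\delta,\phi}=\Phi_{-\delta,-\phi}$. Now take $\rho=|s\rangle\langle s|$ and $O=|s'\rangle\langle s'|$ in Eq.~(\ref{eq:dual}), and use $\Theta(|s\rangle\langle s|)=|{-s}\rangle\langle{-s}|$. The many-body transition probabilities obey
\begin{equation}\label{eq:mirror}
P_{\delta,\phi}(s'\,|\,s)=P_{-\delta,-\phi}(-s\,|-s').
\end{equation}

The joint probability of $(s,s')$ is $2^{-N}P(s'|s)$. The substitution $(s,s')\to(-s',-s)$ is one-to-one and leaves every $Y_a$ unchanged. This proves our main result. \textit{For $W=\Gamma$, the joint distribution of the $Y_a$ is the same at $(\delta,\phi)$ and at $(-\delta,-\phi)$. In particular,}
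\begin{equation}\label{eq:main}
\cE(-\delta)=-\cE(\delta),\qquad \delta_p=0,
\end{equation}
\textit{for all $N$, $T$ and $\gamma$, all atomic positions, and all drives of the form (\ref{eq:drive}).}

For instantaneous pulses, this says that every $C_a$ is real. Rabi spectroscopy is also covered. The choices $\phi=\pm\pi$ describe a single pulse and differ only by an overall laser phase, which does not affect the probabilities. The Rabi line $\avg X_{\delta,\pi}$ is thus exactly even in $\delta$.

\subsection{Interpretation of the cancellation}

The terms found in Ref.~\cite{chang04} all arise from a nonzero inversion. It is produced by the pulse error, by independent decay, or by cooperative decay. In the present protocol the state averaged over $s$ is maximally mixed, and
\begin{equation}
\cL\openone=-\eta\sum_a\sigma_a^z .
\end{equation}
For $W=\Gamma$ this state is stationary, so none of the three mechanisms produces a mean inversion. The same equation gives a way to set the pump: with the drive off, the mean excited fraction must stay at $1/2$.

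Zero mean inversion explains the lowest orders only. The exact result needs Eq.~(\ref{eq:mirror}), which pairs each history with one in which the roles of preparation and detection are exchanged. A simple exchange of $|g\rangle$ and $|e\rangle$ would turn cooperative emission into cooperative absorption, and reversing time turns it back.

To see that the pump is needed, expand Eq.~(\ref{eq:fringe}) to second order in the couplings at arbitrary $W$. The first order vanishes, and at second order the same pair must act twice. Let the two actions occur at times $t$ and $t+u$, and let $z(t)=-\eta(1-e^{-\Gamma_1t})/\Gamma_1$. Equations~(\ref{eq:rules}) give
\begin{equation}
e^{\Gamma_2T}C_a=1+\frac{\Gamma^2}{4}\sum_{b\ne a}\int_0^T\!dt\int_0^{T-t}\!du
\left[G_{ab}^{*2}z(t)z(u)-\left(|G_{ab}|^2+2f_{ab}G_{ab}^*z(t)\right)e^{-\Gamma_1u}\right]+O(G^3).
\end{equation}
The omitted terms of order $T^3$ do not depend on $W$, so they are real by Eq.~(\ref{eq:main}). Taking the imaginary part at short times, we find
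\begin{equation}\label{eq:residual}
\delta_p=-\frac{\eta\,(\Gamma T)^2}{12}\,\frac1N\sum_{a\ne b}f_{ab}g_{ab}+O(T^3).
\end{equation}
Thus $W=\Gamma$ is the only pump rate that cancels the shift in all geometries. Random initial states help even with the pump off. The term linear in $T$ is absent from Eq.~(\ref{eq:residual}), and so are the laser phases responsible for the Bragg resonances of Ref.~\cite{chang04}.

\section{Generalization of results}\label{sec:general}

\subsection{Random filling and other imperfections}

Equation~(\ref{eq:mirror}) holds separately for each configuration of occupied sites. Random filling therefore causes neither a mean shift nor a scatter of the shift. The same is true of static position disorder and of changes to $G_{ab}$ caused by nearby mirrors. Additional one-atom decay from $|e\rangle$ to $|g\rangle$ is allowed if the pump on each atom matches its total decay rate.

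Parameters that fluctuate from run to run, independently of $s$, preserve Eq.~(\ref{eq:main}) whenever their distribution is invariant under the reversal above. Laser frequency noise $\xi(t)$ is mapped to $-\xi(T-t)$, so stationary Gaussian noise of zero mean causes no shift. If the two Ramsey pulses differ in shape or area, it suffices to apply the sequence and its time reverse equally often.

Independent detection errors replace $s_a$ and $s_a'$, on average, by affine functions of the true values. Since $\avg{s_a}=\avg{s_a'}=0$, they rescale each $\avg{Y_a}$ and add a constant that cancels in $\cE$. This assumes that the first detection does not disturb the true state.

The symmetry does not remove one-atom level shifts. Any light shift caused by the pump must be evaluated separately, like the other one-atom systematics.

\subsection{Atoms with nuclear spin}

In fermionic clock atoms, both levels carry a nuclear spin $I>0$ with projection $m$. By the Wigner-Eckart theorem, the lowering operator is replaced by the three components $d_a^i=\sigma_a^-I_a^i/\sqrt{I(I+1)}$. Extend $\Theta$ by composing the transpose with a $\pi$ rotation of the nuclear spins about $y$, so that $\Theta(I_a^i)=-I_a^i$.

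Then $\Theta(d_a^i)=d_a^i$, and likewise for $d_a^{i\dagger}$, so Eq.~(\ref{eq:Vbar}) still holds. Since $\sum_id_a^{i\dagger}d_a^i=\sigma_a^+\sigma_a^-$, Eq.~(\ref{eq:Dbar}) also holds, for a pump that preserves $m$. A $\pi$-polarized drive is proportional to $\sigma_a^\pm I_a^z$ and is even under $\Theta$. This changes only the overall sign of the reversed drive, which has no effect on the probabilities.

A magnetic field adds $\sum_a(\omega_nI_a^z+\frac12\Delta\,\sigma_a^zI_a^z)$ to $H$. The map $\Theta$ reverses $\omega_n$ and preserves $\Delta$. We take these to be the only sublevel shifts. We also make the secular approximation, dropping the two-atom terms that are not invariant under a global nuclear rotation about $z$. This is appropriate when the Zeeman splittings are much larger than the couplings. The $\omega_n$ term then commutes with the rest of the generator and drops out of all transition probabilities. Within this model, for $W=\Gamma$,
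\begin{equation}
P_{\delta,\phi}(s',m'\,|\,s,m)=P_{-\delta,-\phi}(-s,-m\,|-s',-m').
\end{equation}

Let the atoms start independently and uniformly among all $2(2I+1)$ states. Let $\cE_\mu$ be the error signal formed from the atoms with $m_a=m_a'=\mu$. Then
\begin{equation}
\cE_\mu(\delta)=-\cE_{-\mu}(-\delta).
\end{equation}
The lock points of the $\pm\mu$ lines are exactly opposite. Their average, which clocks already use to cancel the linear Zeeman shift, has no dipole-dipole shift. The cost is that a fraction $1/(2I+1)$ of the atoms starts on each line.

\section{Analysis of results}\label{sec:analysis}

A vanishing shift is useful only if the fringe survives and can be measured efficiently. We now bound the contrast and the noise for two-level atoms and instantaneous $\pi/2$ pulses. The geometry enters through
\begin{equation}
K_1=\max_a\sum_{b\ne a}|G_{ab}|,\qquad K_2=\max_a\sum_{b\ne a}|G_{ab}|^2 .
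\end{equation}
If the atoms are at least a distance $d$ apart, comparing volumes shows that the $j$th nearest neighbor is at least $dj^{1/3}/3$ away. At fixed $kd$, Eq.~(\ref{eq:G}) then gives $K_1=O(N^{2/3})$ and $K_2=O(N^{1/3})$ in any geometry.

To reach long times we allow an optional form of random decoupling~\cite{viola05}. Divide the dark time into $M$ intervals of length $\tau=T/M$. Between intervals, apply $\sigma_a^z$ to each atom independently with probability $1/2$. Let $u_a=\pm1$ be the parity of the number of flips received by atom $a$, and redefine $Y_a=s_as_a'u_a$. The case $M=1$ is the protocol of Sec.~\ref{sec:ramsey}.

A flip is unchanged by the bar operation. The time-reversed record of flips is equally likely and has the same $u_a$. Equation~(\ref{eq:main}) therefore holds for every $M$. It also tolerates an error in the flip angle if the sense of each rotation is chosen at random, because the bar operation reverses that sense. The fringe keeps the form (\ref{eq:fringe}), with $C_a$ given by Eq.~(\ref{eq:CM}) below.

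We show in Appendix~\ref{app:contrast} that, for $W=\Gamma$ and all $N$, $T$ and $M$,
\begin{equation}\label{eq:contrast}
\left|C_a-e^{-\Gamma_2T}\right|\le\frac{K_2(\Gamma T)^2}{3M}.
\end{equation}
For negligible dephasing, the contrast thus stays high without any flips up to times of order $N^{-1/6}/\Gamma$, even at a Bragg resonance. With $M$ of order $N^{1/3}$ it stays close to the independent-atom value up to the lifetime.

For the noise and the sensitivity to the pump rate, suppose that
\begin{equation}\label{eq:xy}
x\equiv\frac{9K_2(\Gamma T)^2}{M}\le\frac1{16},\qquad y\equiv\frac{3K_1\Gamma T}{M}\le\frac18 .
\end{equation}
We show in Appendix~\ref{app:noise} that, for every $W\ge0$, $\delta$ and $\phi$,
\begin{align}
\mathrm{Var}\,X&\le N\left(e^{8x}+e^{4x}-1\right)<2N,\label{eq:var}\\
\left|C_a-e^{-\Gamma_2T}\right|&\le e^{4x}-1,\label{eq:contrastW}\\
|C|\,|\sin\delta_pT|&\le2|\eta|T\left(e^{4x}-1\right).\label{eq:robust}
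\end{align}
The variance includes both projection noise and the noise from the random patterns. Equation~(\ref{eq:robust}) shows that an error in the pump rate is passed to the clock frequency only with a factor of about $8x/|C|$, to all orders in the interaction. It applies with the pump off as well, where it gives a shift of order at most $1/M$ in any geometry.

The frequency variance of one run is $\mathrm{Var}\,X/(N|C|T)^2$. For $\gamma=0$ and large $M$, the variance after a fixed total time is therefore proportional to $e^{2\Gamma T}/NT$. Unpumped independent atoms give $e^{\Gamma T}/NT$. After optimizing $T$, the pump costs a factor $\sqrt2$ in frequency stability, or $\sqrt3$ if resets are used.

The conditions (\ref{eq:xy}) are sufficient but probably far from necessary. We have not proved the $\sqrt N$ scaling of the noise outside them. Equations~(\ref{eq:main}) and (\ref{eq:contrast}) do not require them.

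\section{Examples}\label{sec:example}

Two atoms with $M=1$ can be solved exactly, which checks the general argument. Let $p_\pm=\sigma_1^+\pm\sigma_2^+$ and $q_\pm=\sigma_1^z\sigma_2^+\pm\sigma_1^+\sigma_2^z$. Equations~(\ref{eq:rules}) close on these operators:
\begin{equation}
\cL_0^\dagger p_\pm=-\Gamma_2p_\pm+\tfrac\Gamma2G^*q_\pm,\qquad
\cL_0^\dagger q_\pm=-(\Gamma_2+\Gamma_1\pm\Gamma f)q_\pm-\left(\tfrac\Gamma2G\pm\eta\right)p_\pm .
\end{equation}
Hence $C=e^{-\Gamma_2T}[c_+(T)+c_-(T)]/2$, where
\begin{equation}
\ddot c_\pm+(\Gamma_1\pm\Gamma f)\dot c_\pm+\left(\tfrac14\Gamma^2|G|^2\pm\tfrac12\eta\Gamma G^*\right)c_\pm=0,\qquad c_\pm(0)=1,\quad\dot c_\pm(0)=0 .
\end{equation}
A conventional experiment with in-phase $\pi/2$ pulses measures $c_+$ at $\eta=\Gamma$. Its short-time phase gives $\delta_p=g\Gamma^2T/4$, in agreement with Ref.~\cite{chang04}. In the sum $c_++c_-$ this term cancels, and the next one reproduces Eq.~(\ref{eq:residual}). At $\eta=0$ all coefficients are real, so the shift vanishes at all times.

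For orders of magnitude, take two-level atoms with the $^{87}$Sr parameters of Ref.~\cite{hutson24}: $\Gamma=2\pi\times1.35$ mHz and a cubic lattice of spacing $d=407$ nm, so that $kd\approx3.66$. We neglect dephasing and consider a filled sphere of radius $R$. Replacing the far-field sums at its center by integrals gives the estimates
\begin{equation}
K_1\approx\frac{2\pi R^2}{kd^3},\qquad K_2\approx\frac{24\pi R}{5k^2d^3}.
\end{equation}
For $N=10^4$ these are $K_1\approx310$ and $K_2\approx15$, and for $N=10^6$ we get $K_2\approx70$. Let $T=10$ s, so that $\Gamma T\approx0.085$. With no flips, Eq.~(\ref{eq:contrast}) gives contrasts of at least about $0.88$ and $0.75$ for the two samples. The dipole-dipole shift is zero for every probe direction.

For $N=10^4$, the choice $M=700$ satisfies Eq.~(\ref{eq:xy}) with $x\approx1.4\times10^{-3}$. Then $\mathrm{Var}\,X\le1.02N$ and $|\delta_p|\lesssim0.013|\eta|$. A 1\% error in the pump rate leaves a fractional shift of at most about $4\times10^{-22}$. With the pump off, the bound is about $4\times10^{-20}$.

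\section{Conclusion}

The dipole-dipole terms in the master equation of a lattice clock, both coherent and dissipative, are invariant under a time reversal that flips the detuning. A pump that balances single-atom decay extends this invariance to the whole evolution. Random initial states and site-resolved detection then turn it into an exactly antisymmetric error signal. The cancellation that Ref.~\cite{chang04} obtained at leading order in special lattices is thereby achieved to all orders in every lattice.

The proof of Eq.~(\ref{eq:Vbar}) used only that each two-atom term is bilinear in the spins, so the same protocol applies to emitters coupled through a waveguide or a broad cavity. It remains open how few phase flips suffice for independent-atom noise scaling, and whether an exact cancellation is possible without a pump.

\appendix

\section{Bound on the contrast}\label{app:contrast}

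Call an operator even or odd at site $a$ according to its sign under conjugation by $\sigma_a^z$. For a set of sites $S$, let $\cP_S$ project onto the operators that are odd on $S$ and even elsewhere. Averaging one layer of flips, weighted by its contribution to $\prod_{a\in S}u_a$, gives $\cP_S$. With $A_S=\prod_{a\in S}A_a$ and $B_S=\prod_{a\in S}B_a$, we obtain
\begin{equation}\label{eq:YS}
\Big\langle\prod_{a\in S}Y_a\Big\rangle=2^{-N}\Tr\left[A_S\left(\cP_Se^{\tau\cL^\dagger}\right)^MB_S\right],
\end{equation}
where $\cL$ is the generator with the drive off. The leftmost $\cP_S$ can be inserted freely because $A_S$ lies in its range. In particular,
\begin{equation}\label{eq:CM}
C_a=2^{1-N}\Tr\left[\sigma_a^-\left(\cP_ae^{\tau\cL_0^\dagger}\right)^M\sigma_a^+\right].
\end{equation}

Set $W=\Gamma$, and use the norm $\|O\|_2^2=2^{1-N}\Tr O^\dagger O$, for which $\|\sigma_a^+\|_2=1$. The map $e^{t\cL_0^\dagger}$ is completely positive and preserves both the identity and the trace. By the Kadison-Schwarz inequality it does not increase $\|\cdot\|_2$. Neither does the orthogonal projector $\cP_a$.

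Write $\cL_0^\dagger=\cD^\dagger+\cV^\dagger$ for the sums of one-atom and two-atom terms. By Eqs.~(\ref{eq:rules}), $\sigma_a^+$ and $\cV^\dagger\sigma_a^+$ are eigenoperators of $\cD^\dagger$ with negative eigenvalues, and $\cP_a\cV^\dagger\sigma_a^+=0$. Applying Duhamel's formula twice gives
\begin{equation}
\cP_ae^{\tau\cL_0^\dagger}\sigma_a^+-e^{-\Gamma_2\tau}\sigma_a^+
=\int_0^\tau\!dt\int_0^t\!du\;e^{-\Gamma_2t-\Gamma_1(t-u)}\,\cP_ae^{(\tau-t)\cL_0^\dagger}\,\cV^{\dagger2}\sigma_a^+ .
\end{equation}
The right side has norm at most $\frac12\tau^2\|\cV^{\dagger2}\sigma_a^+\|_2$. Let $k_a=\sum_b|G_{ab}|^2$ and $l_a=\sum_b|G_{ab}|^4$. With $a,b,c$ distinct, Eqs.~(\ref{eq:rules}) give
\begin{align}
\frac{4}{\Gamma^2}\cV^{\dagger2}\sigma_a^+={}&-k_a\sigma_a^+-2\sum_bf_{ab}G_{ab}^*\sigma_a^+\sigma_b^z+\sum_{b,c}G_{ab}^*G_{bc}^*\sigma_a^z\sigma_b^z\sigma_c^+\nonumber\\
&-2\sum_{b,c}G_{ab}^*G_{ac}\sigma_a^+\sigma_b^+\sigma_c^--2\sum_{b,c}G_{ab}^*G_{ac}^*\sigma_a^-\sigma_b^+\sigma_c^+ .
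\end{align}
The five terms are orthogonal. Their squared norms are at most $k_a^2$, $4l_a$, $k_aK_2$, $k_a^2-l_a$ and $2(k_a^2-l_a)$. Since $l_a\le k_a^2\le K_2^2$, the total is at most $6K_2^2$.

The error in one interval is therefore at most $(\sqrt6/8)K_2\Gamma^2\tau^2$. Because $\cP_ae^{\tau\cL_0^\dagger}$ is a contraction, the error after $M$ intervals is at most $M$ times this. Equation~(\ref{eq:CM}), the Cauchy-Schwarz inequality and $\sqrt6/8<1/3$ now give Eq.~(\ref{eq:contrast}).

\section{Bounds on the noise and on pump mismatch}\label{app:noise}

We use a cluster expansion of the standard polymer type~\cite{kotecky86} and derive the estimates that we need. Here $W\ge0$ is arbitrary and $\|\cdot\|$ is the operator norm. The one-atom propagators, including the detuning, are completely positive and preserve the identity, so they do not increase this norm. Since $\|h_{ab}\|=1$, Eq.~(\ref{eq:V}) gives
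\begin{equation}
\|\cV_{ab}^\dagger O\|\le\Gamma\left(|G_{ab}|+2|f_{ab}|\right)\|O\|\le3\Gamma|G_{ab}|\,\|O\| .
\end{equation}

Expand every interval in Eq.~(\ref{eq:YS}) in a Dyson series in the $\cV_{ab}^\dagger$. A diagram $\Lambda$ specifies the number of times $m_{j,ab}$ that the pair $ab$ acts in interval $j$, and we draw one edge for each action. After summing over orderings and integrating over times, its contribution has modulus at most
\begin{equation}
w(\Lambda)=\prod_{j}\prod_{a<b}\frac{(3\Gamma\tau|G_{ab}|)^{m_{j,ab}}}{m_{j,ab}!}.
\end{equation}
For finite $N$ the series converges absolutely.

Each $\cV_{ab}^\dagger$ changes the parity at both $a$ and $b$, while the one-atom propagators preserve parity. The projectors $\cP_S$ therefore keep exactly those diagrams in which every site has even degree in every interval. Only such diagrams are considered below.

Call a diagram a cluster if it is connected when the edges of all intervals are drawn together, and let $|\Lambda|$ be its number of sites. An isolated site counts as a trivial cluster with $w=1$. Maps on disjoint sets of sites commute and the normalized trace factorizes, so the contribution of a diagram is a product over its clusters. A nontrivial cluster that contains no site of $S$ contributes zero, because $\cV_{ab}^\dagger\openone=0$. Thus
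\begin{equation}\label{eq:clusters}
\avg{Y_a}=\sum_{\Lambda\ni a}v_a(\Lambda),\qquad
\avg{Y_aY_b}=\sum_{\Lambda\ni a,b}v_{ab}(\Lambda)+\sum_{\substack{\Lambda\ni a,\ \Lambda'\ni b\\ \text{disjoint}}}v_a(\Lambda)v_b(\Lambda')
\end{equation}
for $a\ne b$. The sums run over clusters, and $|v_a|,|v_{ab}|\le w$.

We claim that, under the conditions (\ref{eq:xy}),
\begin{equation}\label{eq:Z}
Z\equiv\max_a\sum_{\Lambda\ni a}w(\Lambda)\,|\Lambda|\le e^{4x}.
\end{equation}
Call a connected component of the edges in one interval a loop. A cluster is a set of loops, and its weight is the product of theirs. A loop with $n\ge2$ edges has only even degrees. It can therefore be traced by a closed walk of length $n$ starting at any of its sites, and the walk determines the loop.

Let $\mathsf G$ be the symmetric matrix with entries $|G_{ab}|$ and zero diagonal. Its norm is at most $K_1$, and its columns have squared length at most $K_2$. The total weight of the loops with $n$ edges through a site $a$ is then at most
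\begin{equation}
M(3\Gamma\tau)^n(\mathsf G^n)_{aa}\le M(3\Gamma\tau)^nK_2K_1^{n-2}=xy^{n-2}.
\end{equation}

Let $F_p$ be the maximum over $a$ of $\sum_{\Lambda\ni a}w(\Lambda)2^{|\Lambda|-1}$, restricted to clusters with at most $p$ loops. Then $F_0=1$. Take a cluster containing $a$ and remove all loops through $a$. What remains is a set of disjoint clusters with fewer loops. Each of them meets a removed loop at a site other than $a$, and we assign it to one such site. Different clusters receive different sites. A loop $\ell$ with $n_\ell$ edges has at most $n_\ell-1$ sites other than $a$, so
\begin{equation}
F_{p+1}\le\max_a\prod_{\ell\ni a}\left[1+w(\ell)(2F_p)^{n_\ell-1}\right]
\le\exp\left(\frac{2xF_p}{1-2yF_p}\right).
\end{equation}
If $F_p\le e^{4x}\le e^{1/4}$ and $y\le1/8$, the exponent is at most $3.8x$. By induction, $F_p\le e^{4x}$ for all $p$. Since $|\Lambda|\le2^{|\Lambda|-1}$, Eq.~(\ref{eq:Z}) follows.

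From Eq.~(\ref{eq:clusters}),
\begin{equation}
|\avg{Y_aY_b}-\avg{Y_a}\avg{Y_b}|\le\sum_{\Lambda\ni a,b}w(\Lambda)+\sum_{\substack{\Lambda\ni a,\ \Lambda'\ni b\\ \text{overlapping}}}w(\Lambda)w(\Lambda').
\end{equation}
Summed over $b\ne a$, the first term is at most $Z-1$. For the second, choose $\Lambda\ni a$, a site $c$ of $\Lambda$, a cluster $\Lambda'\ni c$, and a site $b$ of $\Lambda'$. These choices have total weight at most $Z^2$. They include one with $b=a$ and both clusters trivial, which has weight $1$, so the second term sums to at most $Z^2-1$. Together with $\mathrm{Var}\,Y_a\le1$, this gives $\mathrm{Var}\,X\le N(Z^2+Z-1)$, which proves Eq.~(\ref{eq:var}).

The trivial cluster contributes $e^{-\Gamma_2T}\cos(\delta T+\phi)$ to $\avg{Y_a}$, and the others contribute at most $Z-1$ in modulus. This holds for every $\phi$, which proves Eq.~(\ref{eq:contrastW}).

Finally, take $\delta=0$ and $\phi=\pi/2$, so that $\avg{Y_a}=\mathrm{Im}\,C_a$. The trivial cluster then contributes zero for every $W$. The rate $W$ enters $v_a(\Lambda)$ only through the one-atom propagators on the sites of $\Lambda$, each of which acts for a total time $T$. The derivative of a one-atom generator with respect to $W$ is the map $O\mapsto\sigma^-O\sigma^+-\frac12\{\sigma^-\sigma^+,O\}$, whose norm is at most $2$. Duhamel's formula gives
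\begin{equation}
|\partial_Wv_a(\Lambda)|\le2T\,|\Lambda|\,w(\Lambda).
\end{equation}
At $W=\Gamma$, $\mathrm{Im}\,C_a$ vanishes by the main result. Integrating from $\Gamma$ to $W$ and summing over the nontrivial clusters gives $|\mathrm{Im}\,C_a|\le2|\eta|T(Z-1)$. Averaging over $a$ proves Eq.~(\ref{eq:robust}).

\end{document}
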